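\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\title{Drifting conventions: Fast convergence to the Nash bargaining solution under the logit choice rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long evolution takes to select a bargaining convention. Two populations of $n$ agents play the Nash demand game on a grid of size $\delta$ and revise by the logit choice rule with noise level $\eta$. Existing results select the Nash bargaining solution through rare events, whose waiting times are exponential in $n$. Our main result is that no rare event is needed when $\eta$ and $\delta/\eta^2$ are small. From every initial state, large populations reach a given neighborhood of the Nash bargaining solution after $O(\eta^{-2})$ revisions per agent, uniformly in $n$ and $\delta$. Both orders are sharp: conventions cannot move faster, and they persist for an exponentially long time when $\delta/\eta^2$ is large. As an application, we show that all logit equilibria of the continuous Nash demand game converge to the Nash bargaining solution as the noise vanishes.
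\end{abstract}

\section{Introduction}

Many divisions of surplus are set by custom, and almost any custom is self-enforcing. Young (1993) showed that occasional mistakes nevertheless single out one of them: in the Nash demand game, the stochastically stable division approximates the Nash bargaining solution. Hwang and Rey-Bellet (2021) reached the same conclusion under the logit choice rule, where costly mistakes are less frequent than cheap ones. These results suggest that the Nash solution can emerge among agents who know nothing about bargaining axioms or about each other's preferences.

The weak point of this explanation is time. Stochastic stability lets the noise vanish first, so a convention changes only when a fixed fraction of a population makes mistakes together. With $n$ agents and logit noise $\eta$, the logarithm of the waiting time for each change is of order $n/\eta$. A prediction on this time scale says little about a large society, which would simply keep the division it inherited.

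The goal of this paper is to determine whether the Nash solution is selected in a time that does not grow with the population. We keep the game and the choice rule of Hwang and Rey-Bellet (2021), but we take no limits. Let $\delta$ be the smallest unit in which demands can be stated, and measure time in revisions per agent. Let $\cE_t$ be the mean squared distance of the agents' strategies from the Nash solution, plus the probability of disagreement. We prove that, from every initial state,
\begin{equation}\label{eq:intro}
\mathbb E\,\cE_t\le C\Big(e^{-c\eta^2t}+\eta\log^4\frac1\eta+\frac{\delta}{\eta^2}+\frac{\log n}{n\eta^3}\Big),
\end{equation}
where $c$ and $C$ depend only on the utility functions (Theorem \ref{thm:main}). Thus, with a fine grid and a large population, the Nash solution is approached in time $O(\eta^{-2})$, however small the noise is.

We also show that the two appearances of $\eta^2$ in \eqref{eq:intro} are sharp (Theorem \ref{thm:slow}). A convention moves at speed at most $O(\eta^2)$. If $\delta$ exceeds a large multiple of $\eta^2$, it does not move at all for a time exponential in $n$. Slow selection is therefore a consequence of a grid that is coarse relative to the noise, and the threshold is $\eta\asymp\sqrt\delta$.

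The demand game has many mixed equilibria as well as pure ones, and a global result must show that none of them traps the dynamics. Our argument has three parts. \textbf{(i)} Weighting each agent by the inverse of the utility she asks for turns the game into one of common interest, in which the common payoff is the Nash product. This gives a Lyapunov function for exact best responses. \textbf{(ii)} Under the logit rule, this change of variables makes each population's noise level depend on the state of the other, and the resulting error is larger than the drift we need to detect. We remove it by showing that, near any equilibrium, each side's payoff is determined by a quantile of its demands, which moves slowly (Proposition \ref{prop:lyap}). \textbf{(iii)} Averaging the agents' first order conditions shows that the dynamics can slow down only near the Nash solution (Proposition \ref{prop:gap}).

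Section \ref{sec:lit} reviews earlier work. Section \ref{sec:setup} sets up the model and explains the mechanism informally. Section \ref{sec:fast} presents the convergence results, Section \ref{sec:slow} presents the lower bounds, and Section \ref{sec:sum} concludes. The longer proofs are in the appendix.

\section{Related Literature}\label{sec:lit}

\subsection{Evolutionary bargaining}
Young (1993) and Binmore, Samuelson and Young (2003) study stochastic stability in bargaining games when all mistakes are equally likely, and Agastya (1999) considers several players. Under the logit rule, Hwang, Lim, Neary and Newton (2018) treat contract games, and Hwang and Rey-Bellet (2021) treat the Nash demand game. The last paper is the closest to ours. It computes the cost of leaving each convention and takes the limits $\eta\to0$, $n\to\infty$ and $\delta\to0$ in this order, as in the small noise double limit of Sandholm and Staudigl (2016). We do not use exit costs, since in our regime conventions are carried along by the mean dynamic.

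\subsection{Fast convergence}
Ellison (1993) drew attention to long waiting times and showed that local interaction shortens them. Kreindler and Young (2013) obtain waiting times that are bounded in $n$ under global interaction. They consider $2\times2$ coordination games and logit noise above a threshold at which the inferior rest point disappears. We use their notion of fast convergence, and the disappearance of rest points is also behind our result. Here, however, all conventions away from the Nash solution disappear together, at a noise level that tends to zero with the grid size. Ellison, Fudenberg and Imhof (2016) give Lyapunov criteria for fast convergence. Arieli and Young (2016) bound the time to reach an approximate equilibrium in weakly acyclic games with aggregate shocks. We are not aware of an earlier selection result for the demand game with a waiting time independent of $n$.

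\subsection{Logit equilibria and Lyapunov functions}
Nash (1953) and Carlsson (1991) select the Nash solution by smoothing the demand game with exogenous errors. In a logit equilibrium (McKelvey and Palfrey, 1995) the errors instead depend on payoffs. Cabelka (2001) proves that the continuous demand game has a logit equilibrium, which is unique for large noise, and investigates the small noise limit numerically. Corollary \ref{cor:qre} determines this limit. Differentiating the logit density is a device used by Anderson, Goeree and Holt (2001) for minimum effort games.

In potential games, potential plus entropy is a Lyapunov function for the logit dynamic (Hofbauer and Sandholm, 2002), and our function is modeled on theirs. The demand game has only an ordinal potential. Berger (2007) uses such potentials for unperturbed fictitious play in nondegenerate games. Our reweighting is a projective transformation of the simplex, of the kind familiar from replicator dynamics (Hofbauer and Sigmund, 1998).

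\section{Stochastic Evolutionary Dynamics: Setup and Illustration}\label{sec:setup}

\subsection{Basic setup}
There are two populations, $\alpha$ and $\beta$, of $n\ge2$ agents each. Let $1/\delta\ge2$ be an integer and let $X:=\{\delta,2\delta,\dots,1-\delta\}$. An $\alpha$-agent chooses a share $x\in X$ to demand. A $\beta$-agent chooses a share $z\in X$ to offer, and so demands $1-z$. Their payoffs are $(u(x),v(z))$ if $x\le z$ and $(0,0)$ otherwise. We assume the following throughout.

\medskip\noindent\textbf{Condition A}: $u$ and $v$ are concave and $C^2$ on $[0,1]$, $u'>0>v'$ on $[0,1]$, and $u(0)=v(1)=0$.

\medskip\noindent The game of Hwang and Rey-Bellet (2021) has $u(x)=x$, with $v$ the bargaining frontier. The \emph{Nash bargaining solution} $s^*$ is the unique maximizer of $uv$, and we put $\Lambda^*:=u(s^*)v(s^*)$. With $h:=u'/u$ and $k:=-v'/v$, it is characterized by $h(s^*)=k(s^*)$.

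A state is a pair $(\mu,\nu)$ of distributions on $X$, describing demands and offers. The \emph{convention} $s$ is the state in which every agent chooses $s$. Expected payoffs are
\[
\pi_\alpha(x,\nu):=u(x)\,\nu[x,1],\qquad \pi_\beta(z,\mu):=v(z)\,\mu[0,z].
\]
Each agent revises at the times of an independent Poisson clock of rate one. If the state is $(\mu_t,\nu_t)$, a revising agent draws her strategy from
\begin{equation}\label{eq:logit}
\text{Logit choice rule: }\quad p_t(x)\propto e^{\pi_\alpha(x,\nu_t)/\eta},\qquad q_t(z)\propto e^{\pi_\beta(z,\mu_t)/\eta},
\end{equation}
for $\alpha$ and $\beta$ respectively, where $0<\eta\le1/2$. Noise levels that differ between the populations by a fixed factor are included, since this amounts to rescaling $v$, which leaves $s^*$ unchanged.

We measure the distance from agreement on the Nash solution by
\[
\cE(\mu,\nu):=\sum_{x,z}\mu(x)\nu(z)\big[(x-s^*)^2+(z-s^*)^2+\ind\{x>z\}\big]\le3 .
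\]
We write $\|\mu-\mu'\|:=\max_y|\mu[0,y]-\mu'[0,y]|$. Payoffs and $\cE$ are Lipschitz in this norm, uniformly in $\delta$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $u$ and $v$ and may change from line to line. We abbreviate $\ell:=\eta\log(1/\eta)$.

\subsection{Illustration of the main results}
This subsection is informal. Suppose that the populations are near a convention $s$. Asking for slightly too little is a cheap mistake, so demands spread below $s$, and offers above $s$, over a range of order $\eta$. Both densities are then of order $1/\eta$. An $\alpha$-agent who demands $s+w$ is rejected with probability of order $w/\eta$. Her loss is comparable to the noise when $w$ is of order $\eta^2$. Hence demands and offers overlap in a layer of width $\eta^2$.

If $\delta\gg\eta^2$, the next grid point lies outside this layer. Hardly anyone tries it, and the convention stays put. If $\delta\ll\eta^2$, there are always agents testing the boundary. Let $Q$ be the density of exact matches between a demand and an offer. By raising her demand, the average $\alpha$-agent gains $u'(s)$ at the margin and loses $u(s)Q$. At a rest point these balance, and likewise $-v'(s)$ balances $v(s)Q$. Since both sides face the same $Q$, a rest point requires $h(s)=k(s)$, that is, $s=s^*$. At any other $s$, the layer moves toward $s^*$ by a distance comparable to its width in each unit of time.

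\section{Convergence to the Nash bargaining solution}\label{sec:fast}

\subsection{From finite populations to deterministic paths}
The usual approximation by the mean dynamic has an error that grows exponentially with time. We avoid it by comparing the state with an average of the choice probabilities that were actually used.

\begin{defn}
Let $(\mu_t,\nu_t)_{0\le t\le T}$ be a measurable path of states. Define $p_t,q_t$ by \eqref{eq:logit}, and let
\[
\bar\mu_t:=e^{-t}\mu_0+\int_0^te^{-(t-r)}p_r\,dr,\qquad \bar\nu_t:=e^{-t}\nu_0+\int_0^te^{-(t-r)}q_r\,dr .
\]
The path is a \emph{$\kappa$-path} if $\|\mu_t-\bar\mu_t\|\le\kappa$ and $\|\nu_t-\bar\nu_t\|\le\kappa$ for all $t\le T$.
\end{defn}

The $0$-paths are the solutions of the mean dynamic $\dot\mu=p-\mu$, $\dot\nu=q-\nu$.

\begin{lem}[\textbf{Finite populations}]\label{lem:conc}
For every initial state and $\kappa\in(0,1]$, the process is a $\kappa$-path on $[0,T]$ with probability at least $1-C(T+1)\,n\eta^{-1}e^{-cn\kappa^2}$.
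\end{lem}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

In the next two subsections we fix a $\kappa$-path and assume that
\begin{equation}\label{eq:small}
\eta\le\eta_0,\qquad \delta\le c_0\eta^2,\qquad \eta^2\le\kappa\le\eta,
\end{equation}
where $\eta_0$ and $c_0$ are sufficiently small constants depending on $u$ and $v$.

\subsection{Leaving the extreme divisions}
We first show that both sides secure a positive payoff, whatever the initial state.

\begin{prop}\label{prop:conf}
There are constants $a\in(0,1/8)$ and $c_1>0$, and a time $T_1\le C\eta^{-2}$, such that the following holds for $T_1\le t\le T$. In each population, the best response earns at least $c_1$, and every strategy outside $(2a,1-2a)$ earns at most $c_1/2$.
\end{prop}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

This allows us to discard extreme strategies and to replace the state by a smooth one. Let $I:=X\cap[a,1-a]$.

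\begin{lem}\label{lem:int}
There are a time $t_0\le C\eta^{-2}$ and Lipschitz paths $f_t,g_t$ of distributions on $I$ such that, for $t_0\le t\le T$, we have $\|f_t-\mu_t\|\le3\kappa$, $\|g_t-\nu_t\|\le3\kappa$, and:
\begin{itemize}
\item[(i)] $\dot f=p-f$ and $\dot g=q-g$ almost everywhere, where $p$ and $q$ are distributions on $I$ with
\[
p\propto e^{(\pi_\alpha(\cdot,g)+\xi_\alpha)/\eta},\qquad q\propto e^{(\pi_\beta(\cdot,f)+\xi_\beta)/\eta},\qquad |\xi_\alpha|,|\xi_\beta|\le C\kappa;
\]
\item[(ii)] $0<f,g,p,q\le C\delta/\eta$ on $I$, and $p,q\le C\delta$ at the two endpoints of $I$;
\item[(iii)] $M_\alpha:=\max_I\pi_\alpha(\cdot,g)$ and $M_\beta:=\max_I\pi_\beta(\cdot,f)$ are at least $c_1/2$.
\end{itemize}
\end{lem}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

\subsection{The reweighted Nash product}
In this subsection and in Appendix \ref{app:B}, $f,g,p,q$ are as in Lemma \ref{lem:int}, $\pi_\alpha:=\pi_\alpha(\cdot,g)$, $\pi_\beta:=\pi_\beta(\cdot,f)$, and $\ip{\cdot,\cdot}$ is the inner product on $\mathbb R^I$. Define
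\[
A:=\ip{f,1/u},\qquad B:=\ip{g,1/v},\qquad \hat f:=\frac{f}{Au},\qquad \hat g:=\frac{g}{Bv}.
\]
Similarly, let $\hat p$ and $\hat q$ be the distributions proportional to $p/u$ and $q/v$. Our basic quantity is the expected Nash product under the reweighted distributions:
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_{x\le z}\hat f(x)\hat g(z)\,u(x)v(z)=\frac{P}{AB},\qquad\text{where } P:=\sum_{x\le z}f(x)g(z).
\end{equation}
Differentiating gives $\dot{\hat f}=\theta_\alpha(\hat p-\hat f)$ and $\dot{\hat g}=\theta_\beta(\hat q-\hat g)$, with $\theta_\alpha:=\ip{p,1/u}/A$ and $\theta_\beta:=\ip{q,1/v}/B$. Hence, with $w_\alpha:=1/B$ and $w_\beta:=1/A$,
\begin{equation}\label{eq:dLambda}
\dot\Lambda=w_\alpha\theta_\alpha\ip{\hat p-\hat f,\pi_\alpha}+w_\beta\theta_\beta\ip{\hat q-\hat g,\pi_\beta}.
\end{equation}
Both terms would be nonnegative if $p$ and $q$ were exact best responses. For the logit rule, we measure the speed of adjustment by $D:=D_\alpha+D_\beta\ge0$, where
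\[
D_\alpha:=\eta\theta_\alpha\ip{\hat p-\hat f,\log(\hat p/\hat f)},\qquad D_\beta:=\eta\theta_\beta\ip{\hat q-\hat g,\log(\hat q/\hat g)} .
\]

\begin{prop}[\textbf{Lyapunov function}]\label{prop:lyap}
There is a Lipschitz function $V$ on $[t_0,T]$ such that $|V-\Lambda|\le C\ell$ and, almost everywhere,
\[
\dot V\ge cD-C(\ell^4+\kappa^2)/\eta .
\]
\end{prop}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

The next proposition holds near mixed equilibria as well as near conventions. It says that $D$ is at least of order $\eta^2$ until the Nash solution is approached.

\begin{prop}[\textbf{No other resting place}]\label{prop:gap}
On $[t_0,T]$,
\[
\Lambda^*-\Lambda\le C\Big(\frac D{\eta^2}+\ell+\frac\delta{\eta^2}+\frac{\kappa^2}{\eta^3}\Big).
\]
\end{prop}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

\subsection{Main results}
We now drop the restrictions in \eqref{eq:small}.

\begin{thm}[\textbf{Deterministic paths}]\label{thm:det}
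Suppose that Condition A holds. Along every $\kappa$-path,
\[
\cE(\mu_t,\nu_t)\le C\Big(e^{-c\eta^2t}+\eta\log^4\frac1\eta+\frac\delta{\eta^2}+\frac{\kappa^2}{\eta^3}\Big).
\]
\end{thm}
\begin{proof}
Let $\varepsilon$ be the sum of the last three terms in parentheses. Since $\cE\le3$, we may assume that $\varepsilon$ is small and that $t\ge t_0$. After replacing $\kappa$ by $\max(\kappa,\eta^2)$, we may then assume \eqref{eq:small}. Propositions \ref{prop:lyap} and \ref{prop:gap} give
\[
\frac d{dt}(\Lambda^*-V)\le-c\eta^2(\Lambda^*-V)+C\eta^2\varepsilon .
\]
As $t_0\le C\eta^{-2}$, it follows that $\Lambda^*-\Lambda\le C(e^{-c\eta^2t}+\varepsilon)$.

By Condition A, $(uv)''\le-c$. Also, $u(x)v(z)\le\min\{u(x)v(x),u(z)v(z)\}$ when $x\le z$. Therefore
\[
\Lambda^*-u(x)v(z)\ind\{x\le z\}\ge c\big[(x-s^*)^2+(z-s^*)^2+\ind\{x>z\}\big].
\]
Since $f\le C\hat f$ and $g\le C\hat g$, we get $\cE(f,g)\le C(\Lambda^*-\Lambda)$. Finally, $\cE(\mu_t,\nu_t)\le\cE(f_t,g_t)+C\kappa$, and $\kappa\le\eta\le C\varepsilon$.
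\end{proof}

\begin{thm}[\textbf{Fast convergence}]\label{thm:main}
Suppose that Condition A holds. For all $n$, $\delta$ and $\eta$, every initial state, and every $t\ge0$,
\[
\mathbb E\,\cE(\mu_t,\nu_t)\le C\Big(e^{-c\eta^2t}+\eta\log^4\frac1\eta+\frac\delta{\eta^2}+\frac{\log n}{n\eta^3}\Big).
\]
The same bound, without the first term, holds under the stationary distribution.
\end{thm}
\begin{proof}
We may assume that the last term is small, so that $1/\eta\le n$. Let $T:=c^{-1}\eta^{-2}\log(1/\eta)$, with $c$ from Theorem \ref{thm:det}, and let $\kappa:=C'\sqrt{(\log n)/n}$. If the constant $C'$ is large enough, Lemma \ref{lem:conc} shows that the process is a $\kappa$-path on $[0,T]$ with probability at least $1-1/n$. Theorem \ref{thm:det} then gives the bound for $t\le T$. For $t>T$, apply the Markov property at time $t-T$ and note that $e^{-c\eta^2T}=\eta$. Letting $t\to\infty$ gives the last statement.
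\end{proof}

A \emph{logit equilibrium} is a state with $\mu=p$ and $\nu=q$ in \eqref{eq:logit}. In the continuous game, with strategy set $[0,1]$, the same equations are imposed on densities, and the sum defining $\cE$ becomes an integral.

\begin{cor}[\textbf{Logit equilibria}]\label{cor:qre}
Every logit equilibrium on the grid satisfies $\cE\le C(\eta\log^4(1/\eta)+\delta/\eta^2)$. Every logit equilibrium of the continuous game satisfies $\cE\le C\eta\log^4(1/\eta)$.
\end{cor}
\begin{proof}
An equilibrium on the grid is a constant $0$-path, so we let $t\to\infty$ in Theorem \ref{thm:det}. For an equilibrium of the continuous game, round both distributions to the grid. As $\delta\to0$, the payoffs converge uniformly to the continuous equilibrium payoffs, so the logit responses converge in $\|\cdot\|$ to the equilibrium. The rounded state is thus a constant $\kappa$-path with $\kappa\to0$. Let $t\to\infty$ and then $\delta\to0$.
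\end{proof}

\section{The persistence of conventions}\label{sec:slow}

We next show that neither the time scale nor the restriction on the grid can be improved in order of magnitude.

\begin{thm}[\textbf{Speed limit and pinning}]\label{thm:slow}
Suppose that Condition A holds and let $\rho\in(0,1/2)$. There are constants $\gamma_0,K,c,C>0$, depending on $u$, $v$ and $\rho$, such that the following holds for all small $\eta$. Put
\[
\sigma:=\begin{cases}K\eta^2&\text{if }\delta<\gamma_0\eta^2,\\ 0&\text{if }\delta\ge\gamma_0\eta^2.\end{cases}
\]
Start the process at a convention $s\in X\cap[\rho,1-\rho]$, and let $\sigma T\le\rho/2$. Then, with probability at least $1-C(T+1)\,n\eta^{-1}e^{-cn\eta^2}$,
\[
\mu_t(s+\sigma t,1]\le2\eta\quad\text{and}\quad\nu_t[0,s-\sigma t)\le2\eta\qquad\text{for all }t\le T .
\]
\end{thm}
\begin{proof}See Appendix \ref{app:C}.\end{proof}

On this event, $\cE(\mu_t,\nu_t)\ge(s-s^*)^2/8$ for all $t\le T$ with $\sigma t\le|s-s^*|/2$. Hence, if $n\eta^2/\log n$ is large, a fixed interior convention $s\ne s^*$ needs time at least $c\eta^{-2}$ to reach the Nash solution. On a coarse grid it needs time at least $e^{cn\eta^2}$. Table \ref{tab} collects the results.

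\begin{table}[ht]\centering
\begin{tabular}{lll}\toprule
Regime&Waiting time&Source\\\midrule
$\eta\to0$ first&exponential in $n/\eta$&Hwang and Rey-Bellet (2021)\\
$\delta\ge\gamma_0\eta^2$&at least $e^{cn\eta^2}$&Theorem \ref{thm:slow}\\
$\delta\ll\eta^2$&of order $\eta^{-2}$&Theorems \ref{thm:main} and \ref{thm:slow}\\\bottomrule
\end{tabular}
\caption{\textbf{Time to reach the Nash solution from another convention}, for small noise and large populations.}\label{tab}
\end{table}

\section{Summary}\label{sec:sum}

When demands can be stated finely, logit agents continually test the boundary of the prevailing division. This moves the division toward the Nash bargaining solution at a speed that does not fall as the population grows. We proved convergence from every initial state, and found the order of both the convergence time and the grid size at which fast convergence fails.

We do not claim that the population size required by Theorem \ref{thm:main} is optimal. Our proofs also use bounded marginal utilities and the fact that there are two sides. The function $\Lambda$ has an evident analogue for more players, but the quantile argument in Lemma \ref{lem:quant} does not, and we leave that case open.

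\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Agastya, M. (1999). Perturbed adaptive dynamics in coalition form games. \emph{J. Econ. Theory} 89, 207--233.

Anderson, S. P., J. K. Goeree and C. A. Holt (2001). Minimum-effort coordination games: Stochastic potential and logit equilibrium. \emph{Games Econ. Behav.} 34, 177--199.

Arieli, I. and H. P. Young (2016). Stochastic learning dynamics and speed of convergence in population games. \emph{Econometrica} 84, 627--676.

Berger, U. (2007). Brown's original fictitious play. \emph{J. Econ. Theory} 135, 572--578.

Binmore, K., L. Samuelson and H. P. Young (2003). Equilibrium selection in bargaining models. \emph{Games Econ. Behav.} 45, 296--328.

Cabelka, S. (2001). The Nash demand game revisited: A logit-equilibrium approach. Manuscript, CERGE-EI, Prague.

Carlsson, H. (1991). A bargaining model where parties make errors. \emph{Econometrica} 59, 1487--1496.

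Ellison, G. (1993). Learning, local interaction, and coordination. \emph{Econometrica} 61, 1047--1071.

Ellison, G., D. Fudenberg and L. A. Imhof (2016). Fast convergence in evolutionary models: A Lyapunov approach. \emph{J. Econ. Theory} 161, 1--36.

Hofbauer, J. and W. H. Sandholm (2002). On the global convergence of stochastic fictitious play. \emph{Econometrica} 70, 2265--2294.

Hofbauer, J. and K. Sigmund (1998). \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press.

Hwang, S.-H., W. Lim, P. Neary and J. Newton (2018). Conventional contracts, intentional behavior and logit choice: Equality without symmetry. \emph{Games Econ. Behav.} 110, 273--294.

Hwang, S.-H. and L. Rey-Bellet (2021). Positive feedback in coordination games: Stochastic evolutionary dynamics and the logit choice rule. \emph{Games Econ. Behav.} 126, 355--373. arXiv:1701.04870.

Kreindler, G. E. and H. P. Young (2013). Fast convergence in evolutionary equilibrium selection. \emph{Games Econ. Behav.} 80, 39--67.

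McKelvey, R. D. and T. R. Palfrey (1995). Quantal response equilibria for normal form games. \emph{Games Econ. Behav.} 10, 6--38.

Nash, J. F. (1953). Two-person cooperative games. \emph{Econometrica} 21, 128--140.

Sandholm, W. H. and M. Staudigl (2016). Large deviations and stochastic stability in the small noise double limit. \emph{Theor. Econ.} 11, 279--355.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.

Young, H. P. (1993). An evolutionary model of bargaining. \emph{J. Econ. Theory} 59, 145--168.
\par}

\appendix

\section{Finite populations and extreme divisions}\label{app:A}

The reflection $(x,z)\mapsto(1-z,1-x)$ exchanges the populations and preserves Condition A. Every statement about one population therefore has a \emph{mirror image} about the other, and we prove only one of the two.

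\begin{lem}\label{lem:dens}
Let $q$ be the logit response to any $\mu$, and write $\pi_\beta=\pi_\beta(\cdot,\mu)$. Then
\begin{equation}\label{eq:tail}
q(z)\le\frac{C\delta}\eta\exp\Big(-\frac{\max\pi_\beta-\pi_\beta(z)}\eta\Big).
\end{equation}
If $\delta\le\eta$, then also $q(z)\le C\delta(1+\mu[0,z]/\eta)$.
\end{lem}
\begin{proof}
Suppose that $\delta\le\eta$. Let $m:=\mu[0,z]$ and $\lambda:=\eta/(\eta+m)$. Every $z'\in X\cap[z,z+\lambda]$ earns at least $v(z')m\ge\pi_\beta(z)-C\eta$. If $z+\lambda\le1-\delta$, there are at least $\lambda/\delta$ such points, so $q(z)\le C\delta/\lambda$. Otherwise $\pi_\beta(z)\le C(\lambda+\delta)m\le C\eta$. Since payoffs are nonnegative and $|X|\ge1/(2\delta)$, this gives $q(z)\le C\delta$.

This proves the second claim. It implies $\max q\le C\delta/\eta$, which is trivial when $\delta>\eta$, and \eqref{eq:tail} follows.
\end{proof}

For $z<y$, put $d_y(z):=\min\{(y-z)/\eta,1\}$. The next lemma says that if few offers lie below $y$, then new demands below $y$ accumulate close to $y$.

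\begin{lem}\label{lem:ratio}
Let $\rho,K_0>0$. Suppose that $y\in X$, $y\le1-\rho$ and $u(y)\,\nu[0,y)\le K_0\eta$, and let $p$ be the logit response to $\nu$. If $\eta$ is small, then for all $z\in X$ with $z<y$,
\begin{equation}\label{eq:ratio}
v(z)\,p[0,z]\le\big(1-c\,d_y(z)\big)\,v(y)\,p[0,y].
\end{equation}
Here $c$ and the bound on $\eta$ may depend on $\rho$ and $K_0$.
\end{lem}
\begin{proof}
For $x\le y$ we have $|\pi_\alpha(x,\nu)-u(x)|\le K_0\eta$. So, on $[0,y]$, $p$ is proportional up to bounded factors to the weights $e^{(u(x)-u(y))/\eta}$. These lie between $e^{-C(y-x)/\eta}$ and $e^{-c(y-x)/\eta}$. Their total is at most $C\max\{1,\eta/\delta\}$, and their sum over $(z,y]$ is at least $c\max\{1,\eta d_y(z)/\delta\}$. Hence $p[0,z]\le(1-c\,d_y(z))\,p[0,y]$.

If $y-z\le\sqrt\eta$, then $v(z)/v(y)\le1+C\sqrt\eta\,d_y(z)$, and \eqref{eq:ratio} follows. If $y-z>\sqrt\eta$, the same bounds on the weights give $p[0,z]\le Ce^{-c/\sqrt\eta}p[0,y]$, while $v(z)/v(y)\le C$.
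\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:conc}}]
We use the following inequality (van de Geer, 1995, Lemma 2.1). If a martingale $N$ starts at $0$, has jumps bounded by $b$, and has predictable quadratic variation at most $\varsigma$, then $\mathbb P(\sup|N|\ge\lambda)\le2\exp(-\lambda^2/(2(\varsigma+b\lambda)))$.

Fix $y$. The process $\mu_t[0,y]$ has drift $p_t[0,y]-\mu_t[0,y]$. Its martingale part $N$ has jumps of size $1/n$, and its predictable variation grows at rate at most $1/n$. For an integer $j\ge1$ and $t\in[j-1,j]$,
\[
\big|\mu_t[0,y]-\bar\mu_t[0,y]\big|=\Big|\int_0^te^{-(t-r)}dN_r\Big|\le e\,\Big|\int_0^te^{-(j-r)}dN_r\Big| .
\]
The last integral is a martingale on $[0,j]$ with jumps at most $1/n$ and predictable variation at most $1/(2n)$. So the left side exceeds $\kappa/2$ at some $t\le T$ with probability at most $2(T+1)e^{-cn\kappa^2}$.

It remains to make this uniform in $y$. Select $0$, $1-\delta$, the atoms of $\mu_0$, the left neighbors of these atoms, and every $\lceil\eta/(n\delta)\rceil$-th point of $X$. These are at most $Cn/\eta$ points. Any other $y\in X$ lies between consecutive selected points $y_-<y<y_+$ with $\mu_0(y_-,y_+]=0$ and $y_+-y_-\le2\eta/n$. By Lemma \ref{lem:dens}, $\bar\mu_t(y_-,y_+]\le C/n$. By monotonicity, $\|\mu_t-\bar\mu_t\|$ exceeds the maximal difference at the selected points by at most $C/n$. A union bound gives the claim when $\kappa\ge2C/n$, and the claim is trivial otherwise.
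\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:conf}}]
Say that a level $y\in X$ is \emph{secured from time $t_*$} if
\[
\bar\nu_t[0,y)\le\eta/y\quad\text{and}\quad\bar\mu_t(1-y,1]\le\eta/y\qquad\text{for all }t\ge t_* .
\]
We raise the secured level in steps, up to a small constant $a_0\le1/4$. The constants in Step 1 do not depend on $a_0$.

\smallskip\noindent\textbf{Step 1.} Suppose that $y\in[\eta/2,a_0]$ is secured from $t_*$. We claim that
\begin{equation}\label{eq:step1}
q_t[0,y)\le\frac\eta{8y}\qquad\text{for }t\ge t_*+2\log(1/y).
\end{equation}
For $r\ge t_*$ we have $u(y)\nu_r[0,y)\le Cy(\eta/y+\kappa)\le C\eta$, so $p_r$ satisfies \eqref{eq:ratio}. This inequality is linear in $p$, so it also holds for $\mu':=\int_{t_*}^te^{-(t-r)}p_r\,dr$. The remainder $\bar\mu_t-\mu'$ is a nonnegative measure of mass at most $y^2$.

Write $m:=\mu_t[0,y]$ and $\pi_\beta:=\pi_\beta(\cdot,\mu_t)$. Let $z<y$ and $d:=d_y(z)$, and note that $y-z\le d$. Treating $\mu'$ and the remainder separately, and using $\mu'[0,y]\ge m-y^2-\kappa$, we obtain
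\begin{equation}\label{eq:pen0}
\pi_\beta(z)\le\pi_\beta(y)-d\,(cm-Cy^2)+C\eta .
\end{equation}

Suppose first that $y>\eta^{2/3}$. Then $\max\pi_\beta\ge v(1-y)(1-\eta/y-\kappa)\ge c_2y$. If also $v(0)m\le c_2y/2$, every $z<y$ loses at least $c_2y/2$. In that case \eqref{eq:tail} gives $q_t[0,y)\le C\eta^{-1}e^{-c\eta^{-1/3}}\le\eta$, and \eqref{eq:step1} holds once $a_0\le1/8$.

In the remaining cases, either $y\le\eta^{2/3}$, so that $y^2\le\eta$, or $y>\eta^{2/3}$ and $m\ge cy$. If $a_0$ is small, \eqref{eq:pen0} yields in both cases
\[
\pi_\beta(z)\le\pi_\beta(y)-cmd+C\eta .
\]
Put $b:=1+m/\eta$. Lemma \ref{lem:dens} gives $q_t(y)\le C\delta b$, and so $q_t(z)\le C\delta b\,e^{-cbd}$. The sum over $y-z\le\eta$ is at most
\[
C\delta b\sum_{j\ge1}e^{-cbj\delta/\eta}\le C\eta .
\]
The sum over $y-z>\eta$ is at most $Cy\,be^{-cb}$. This is always at most $Cy$, and it is at most $\eta$ when $y>\eta^{2/3}$, because then $b\ge c\eta^{-1/3}$. Therefore $q_t[0,y)\le(\eta/y)(Cy+C\eta^{1/3})$, which gives \eqref{eq:step1} for small $a_0$ and $\eta$.

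\smallskip\noindent\textbf{Step 2.} Suppose in addition that $t_*\ge\log(1/\eta)$. Let $c_3\le1/4$ be a small constant. By \eqref{eq:small}, there is $y'\in X$ with
\[
c_3\eta^2/(2y)\le y'-y\le c_3\eta^2/y .
\]
Then $y'\le2y$. By Lemma \ref{lem:dens}, we can choose $c_3$ so that every logit response gives $[y,y')$ mass at most $\eta/(8y)$.

Let $t':=t_*+2\log(1/y)$. Then $q_t[0,y')\le\eta/(4y)$ for $t\ge t'$, and
\[
\bar\nu_{t'}[0,y')\le\eta/y+e^{-t'}+\eta/(8y)\le3\eta/y .
\]
For $t\ge t'+3$, it follows that $\bar\nu_t[0,y')\le(3e^{-3}+1/4)\,\eta/y\le\eta/y'$. Together with the mirror image, this shows that $y'$ is secured from time $t_*+2\log(1/y)+3$.

\smallskip\noindent\textbf{Step 3.} A grid point $y_0\in[\eta/2,\eta]$ is trivially secured from time $\log(1/\eta)$. Iterate Step 2 until the level $y_J$ first exceeds $a_0$. Since $y_{j+1}^2-y_j^2\ge c_3\eta^2$, we have $y_j^2\ge(j+1)/N$, where $N:=1/(c_3\eta^2)$. Thus $J\le N$, and $y_J$ is secured from a time at most
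\[
\log(1/\eta)+\sum_{1\le i\le N}\big(\log(N/i)+3\big)\le\log(1/\eta)+4N\le C\eta^{-2}.
\]
From then on, the demand $y_J$ and the offer $1-y_J$ earn at least some constant $c_1>0$.

Choose $a$ so that $u(2a)\le c_1/2$ and $v(1-2a)\le c_1/2$. Demands $x\le2a$ earn at most $c_1/2$, so $p_t[0,2a]\le C\eta^{-1}e^{-c/\eta}$ by the mirror image of \eqref{eq:tail}. After a further constant time, $\mu_t[0,2a]\le c_1/(2v(0))$, so offers $z\le2a$ also earn at most $c_1/2$. The mirror image covers the strategies in $[1-2a,1]$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:int}}]
For $t\ge T_1$, Proposition \ref{prop:conf} and \eqref{eq:tail} show that $p_t$ and $q_t$ are at most $C\delta\eta^{-1}e^{-c/\eta}$ at every point outside $(2a,1-2a)$. Let $p$ and $q$ be these rules conditioned on $I$. Conditioning changes them by at most $\eta^2$ in $\|\cdot\|$. Solve $\dot f=p-f$ and $\dot g=q-g$ from uniform distributions on $I$ at time $T_1$. This gives (ii).

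For $t\ge t_0:=T_1+2\log(1/\eta)$, we have $\|f_t-\bar\mu_t\|\le2\eta^2$, hence $\|f_t-\mu_t\|\le3\kappa$, and likewise for $g$. Then (i) holds with $\xi_\alpha:=\pi_\alpha(\cdot,\nu_t)-\pi_\alpha(\cdot,g_t)$ and $\xi_\beta:=\pi_\beta(\cdot,\mu_t)-\pi_\beta(\cdot,f_t)$. Part (iii) follows from Proposition \ref{prop:conf}.
\end{proof}

\section{The Lyapunov function}\label{app:B}

We work in the setting of Lemma \ref{lem:int}, and identities involving time derivatives hold almost everywhere. On $I$, the functions $u$ and $v$ are bounded above and away from zero. Hence so are $\theta_i$, $w_i$ and the ratios $\hat f/f$, $\hat g/g$, $\hat p/p$, $\hat q/q$. Write $F(z):=f[0,z]$ and $G(x):=g[x,1]$, so that $\pi_\alpha=uG$ and $\pi_\beta=vF$.

We use the Hellinger distance $H$, the regret $R$, and the entropy terms $S_\alpha,S_\beta$:
\begin{gather*}
H:=\|\sqrt p-\sqrt f\|_2+\|\sqrt q-\sqrt g\|_2\le4,\\
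R:=\ip{\hat f,M_\alpha-\pi_\alpha}+\ip{\hat g,M_\beta-\pi_\beta},\\
S_\alpha:=\eta\ip{\hat f,\log(u\hat f/\delta)},\qquad S_\beta:=\eta\ip{\hat g,\log(v\hat g/\delta)} .
\end{gather*}

\begin{lem}\label{lem:basic}
For $i=\alpha,\beta$, the following hold.
\begin{itemize}
\item[(i)] $\|p-f\|_1+\|\hat p-\hat f\|_1\le CH$, and likewise for $\beta$. Moreover, $\eta H^2\le CD$.
\item[(ii)] $|S_i|\le C\ell$ and $|\dot S_i|\le C(D+\ell H)$.
\item[(iii)] $\dot\Lambda=w_\alpha(\dot S_\alpha+D_\alpha)+w_\beta(\dot S_\beta+D_\beta)+O(\kappa H)$.
\item[(iv)] $R\le C(D+\ell)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The vector $\sqrt{\hat f}$ is obtained from $\sqrt f$ by multiplying by $u^{-1/2}$ and normalizing. This map and its inverse are Lipschitz on the unit sphere, so $\|\sqrt{\hat p}-\sqrt{\hat f}\|_2$ and $\|\sqrt p-\sqrt f\|_2$ are comparable. Now use $\|p-f\|_1\le2\|\sqrt p-\sqrt f\|_2$ and $(b-b')\log(b/b')\ge(\sqrt b-\sqrt{b'})^2$.

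(ii) The first bound follows from $\hat f\le C\delta/\eta$ and $b\log b\ge-1$. For the second, let $r:=\max\{\hat p,\hat f\}$ pointwise. Then
\[
\dot S_\alpha=\eta\theta_\alpha\ip{\hat p-\hat f,\log(\hat f/r)}+\eta\theta_\alpha\ip{\hat p-\hat f,\log(ur/\delta)} .
\]
The first term is at most $D_\alpha$ in absolute value. By Cauchy--Schwarz, the second is at most $C\eta H\ip{r,\log^2(ur/\delta)}^{1/2}$. This is at most $C\ell H$, because $r\le C\delta/\eta$ and each point with $ur\le\delta$ contributes at most $C\delta$ to the inner product.

(iii) Up to an additive constant, $\pi_\alpha+\xi_\alpha=\eta\log(u\hat p/\delta)$. Therefore
\begin{equation}\label{eq:gain}
\theta_\alpha\ip{\hat p-\hat f,\pi_\alpha}=\dot S_\alpha+D_\alpha+O(\kappa H).
\end{equation}
Substitute this and its mirror image into \eqref{eq:dLambda}.

(iv) Up to an additive constant, $\pi_\alpha=\eta\log(p/\delta)+O(\kappa)$. Since $p\le C\delta/\eta$ and $\ip{\hat p,\log(p/\delta)}\ge-C$, we get $M_\alpha-\ip{\hat p,\pi_\alpha}\le C\ell$. By \eqref{eq:gain} and (ii), $\ip{\hat p-\hat f,\pi_\alpha}\le C(D+\ell)$.
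\end{proof}

If $w_\alpha$ and $w_\beta$ were constant, part (iii) would make $\Lambda-w_\alpha S_\alpha-w_\beta S_\beta$ a Lyapunov function. They are not constant, and we will replace them by slowly moving approximations.

Fix a constant $\omega\in(0,1/6)$ with $3\omega\max\{u(1),v(0)\}\le c_1/4$. For $\tau\in(0,1)$, define the quantiles
\[
x_\tau:=\min\{x\in I:F(x)\ge\tau\},\qquad z_\tau:=\max\{z\in I:G(z)\ge\tau\},
\]
and their averaged utilities
\[
Y_\alpha:=\frac1\omega\int_\omega^{2\omega}u(x_\tau)\,d\tau,\qquad Y_\beta:=\frac1\omega\int_\omega^{2\omega}v(z_\tau)\,d\tau .
\]

\begin{lem}\label{lem:quant}
For $\tau\in[\omega,3\omega]$,
\[
g[0,x_\tau)\le CR,\qquad|u(x_\tau)-M_\alpha|\le CR,\qquad|v(z_\tau)-M_\beta|\le CR .
\]
Moreover, for $i=\alpha,\beta$, the function $Y_i\ge c$ is Lipschitz in time, $|\dot Y_i|\le CRH$, and $|\Lambda/Y_i-w_i|\le CR$.
\end{lem}
\begin{proof}
An offer $z<x_\tau$ has $F(z)<3\omega$, so it earns at most $c_1/4\le M_\beta-c_1/4$. Hence $g[0,x_\tau)\le CR$, and
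\[
M_\alpha\ge u(x_\tau)G(x_\tau)\ge u(x_\tau)-CR .
\]
Conversely, the demands $x\le x_\tau$ have mass at least $\omega$ and earn at most $u(x_\tau)$. So $\omega(M_\alpha-u(x_\tau))\le CR$. This proves the three displayed bounds and gives $|Y_\alpha-M_\alpha|\le CR$. Since
\[
\Lambda/w_\alpha=P/A=\ip{\hat f,\pi_\alpha}\in[M_\alpha-R,M_\alpha],
\]
we also get $|\Lambda/Y_\alpha-w_\alpha|\le CR$.

Finally, $x_\tau>x$ exactly when $F(x)<\tau$. Hence
\[
Y_\alpha=u(\min I)+\sum_{x<\max I}\big(u(x+\delta)-u(x)\big)\,\chi(F(x)),
\]
where $\chi$ equals $1$ on $[0,\omega]$, equals $0$ on $[2\omega,1]$, and is affine in between. Only points with $\omega\le F(x)\le2\omega$ contribute to $\dot Y_\alpha$. They satisfy $x_\omega\le x$ and $x+\delta\le x_{3\omega}$. Thus
\[
|\dot Y_\alpha|\le\omega^{-1}\|p-f\|_1\big(u(x_{3\omega})-u(x_\omega)\big)\le CRH.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lyap}}]
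Let $\epsilon>0$ be a small constant, to be chosen below. Let $\tilde w_i$ be the point of $[w_i-\epsilon,w_i+\epsilon]$ nearest to $\Lambda/Y_i$, and define
\[
V:=\Lambda-\tilde w_\alpha S_\alpha-\tilde w_\beta S_\beta .
\]
Then $|V-\Lambda|\le C\ell$. By Lemma \ref{lem:quant}, $|\tilde w_i-w_i|\le\min\{\epsilon,CR\}$.

Next we bound the derivative of $\tilde w_i$. On the set of times where $\tilde w_i=\Lambda/Y_i$, it is at most $C(|\dot\Lambda|+RH)$ in absolute value. At all other times it equals $\dot w_i=O(H)$, and there $CR\ge\epsilon$, so it is at most $CRH/\epsilon$. Lemma \ref{lem:basic} gives, in both cases,
\[
|\dot{\tilde w}_i|\le C_\epsilon(D+\ell H),
\]
where $C_\epsilon$ may depend on $\epsilon$.

By Lemma \ref{lem:basic}(iii),
\[
\dot V=\sum_{i=\alpha,\beta}\Big[w_iD_i+(w_i-\tilde w_i)\dot S_i-\dot{\tilde w}_iS_i\Big]+O(\kappa H).
\]
The terms $w_iD_i$ sum to at least $cD$. Parts (ii) and (iv) of the same lemma give
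\[
|(w_i-\tilde w_i)\dot S_i|\le C\epsilon D+C(D+\ell)\ell H,\qquad|\dot{\tilde w}_iS_i|\le CC_\epsilon\,\ell\,(D+\ell H).
\]
Choose first $\epsilon$ and then $\eta_0$ small. We obtain $\dot V\ge cD-C(\ell^2+\kappa)H$. Since $H\le C\sqrt{D/\eta}$, Young's inequality completes the proof.
\end{proof}

We turn to Proposition \ref{prop:gap}. Let $p^0\propto e^{\pi_\alpha/\eta}$ and $q^0\propto e^{\pi_\beta/\eta}$ be the unperturbed logit responses on $I$. They differ from $p$ and $q$ by factors $e^{O(\kappa/\eta)}$. So they satisfy the bounds in Lemma \ref{lem:int}(ii), and
\begin{equation}\label{eq:H0}
H_0:=\|\sqrt{p^0}-\sqrt f\|_2+\|\sqrt{q^0}-\sqrt g\|_2\le H+C\kappa/\eta .
\end{equation}
Define the densities of exact matches, as functions on $I$, by
\[
Q_\alpha:=p^0g/\delta,\qquad Q_\beta:=fq^0/\delta .
\]
Put $\psi(x):=x-s^*$ and $\varepsilon_1:=\eta+\delta/\eta^2$. The following lemma is the averaged first order condition.

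\begin{lem}\label{lem:foc}
For $\varphi\in\{\psi,\psi^2\}$,
\[
|\ip{\varphi,hfG-Q_\alpha}|+|\ip{\varphi,kgF-Q_\beta}|\le C(\varepsilon_1+H_0).
\]
\end{lem}
\begin{proof}
For $x<\max I$, we have $p^0(x+\delta)=p^0(x)e^\zeta$, where
\[
\eta\zeta=\pi_\alpha(x+\delta)-\pi_\alpha(x)=\delta u'(x)G(x)-u(x)g(x)+O(\delta^2+\delta g(x)).
\]
Since $g\le C\delta/\eta$, we have $|\zeta|\le C\delta/\eta^2\le C$ and $\zeta^2\le C(\delta^2/\eta^2+\delta g(x)/\eta^3)$. Using $e^\zeta-1=\zeta+O(\zeta^2)$, we find that
\[
\frac\eta\delta\,\frac{p^0(x+\delta)-p^0(x)}{u(x)}=h(x)p^0(x)G(x)-Q_\alpha(x)+O\Big(\frac\delta\eta\,p^0(x)+\frac\delta{\eta^2}\,Q_\alpha(x)\Big).
\]
Multiply by $\varphi(x)$, where $\varphi\in\{1,\psi,\psi^2\}$, and sum over $x<\max I$. Summation by parts shows that the left side is $O(\eta)$, because $\varphi/u$ is Lipschitz on $[a,1-a]$ and $p^0=O(\delta)$ at the endpoints of $I$. The omitted term $x=\max I$ on the right side is $O(\delta/\eta)$. Thus
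\[
|\ip{\varphi,hp^0G-Q_\alpha}|\le C\eta+C\frac\delta{\eta^2}\big(1+\ip{1,Q_\alpha}\big).
\]
Taking $\varphi=1$ and $c_0$ small gives $\ip{1,Q_\alpha}\le C$, so the right side is at most $C\varepsilon_1$. Replacing $p^0$ by $f$ in $hp^0G$ changes the left side by at most $CH_0$. The mirror image gives the bound for $\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:gap}}]
Define
\[
W:=\sum_{x\le z}f(x)g(z)\big[\psi(x)^2+\psi(z)^2+(z-x)\big].
\]

\noindent\textbf{Step 1.} We bound $W$ in terms of $D$. By Condition A, $h'\le-c$ and $k'\ge c$. With $\lambda:=h(s^*)=k(s^*)>0$, we have for $x\le z$
\begin{align*}
\psi(z)k(z)-\psi(x)h(x)&=\psi(z)(k(z)-\lambda)+\psi(x)(\lambda-h(x))+\lambda(z-x)\\
&\ge c\big[\psi(x)^2+\psi(z)^2+(z-x)\big].
\end{align*}
Multiply by $f(x)g(z)$, sum over $x\le z$, and apply Lemma \ref{lem:foc} with $\varphi=\psi$. This gives
\begin{equation}\label{eq:virial}
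cW\le\ip{\psi,kgF}-\ip{\psi,hfG}\le\ip{\psi,Q_\beta-Q_\alpha}+C(\varepsilon_1+H_0).
\end{equation}
Compare both $\sqrt{Q_\alpha}$ and $\sqrt{Q_\beta}$ with $\sqrt{fg/\delta}$. Since $f,g\le C\delta/\eta$, we obtain
\[
\|\sqrt{Q_\beta}-\sqrt{Q_\alpha}\|_2\le CH_0/\sqrt\eta .
\]
Lemma \ref{lem:foc} with $\varphi=\psi^2$ gives $\ip{\psi^2,Q_\alpha+Q_\beta}\le C(W+\varepsilon_1+H_0)$. By Cauchy--Schwarz,
\[
|\ip{\psi,Q_\beta-Q_\alpha}|\le\frac{CH_0}{\sqrt\eta}\,(W+\varepsilon_1+H_0)^{1/2}.
\]
Insert this in \eqref{eq:virial}, and use Young's inequality and $H_0\le\eta+H_0^2/\eta$. By \eqref{eq:H0} and Lemma \ref{lem:basic}(i),
\begin{equation}\label{eq:W}
W\le C\Big(\varepsilon_1+\frac{H_0^2}\eta\Big)\le C\Big(\varepsilon_1+\frac D{\eta^2}+\frac{\kappa^2}{\eta^3}\Big).
\end{equation}

\noindent\textbf{Step 2.} We show that $\Lambda^*-\Lambda\le C(W+R)$. Since $P\le1$, Lemma \ref{lem:quant} gives
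\[
\Lambda\ge\frac PA\cdot\frac PB=\ip{\hat f,\pi_\alpha}\ip{\hat g,\pi_\beta}\ge M_\alpha M_\beta-CR\ge u(x_\omega)v(z_\omega)-CR .
\]
If $x_\omega>z_\omega$, then $1-\omega\le g[0,x_\omega)\le CR$, and the claim is trivial. Otherwise, the pairs $(x,z)$ with $x\le x_\omega$ and $z\ge z_\omega$ satisfy $x\le z$ and have $f\otimes g$-mass at least $\omega^2$. For each such pair,
\[
u(x_\omega)v(z_\omega)\ge u(x)v(z)\ge u(x)v(x)-C(z-x)\ge\Lambda^*-C\big[\psi(x)^2+(z-x)\big].
\]
Averaging over these pairs gives $u(x_\omega)v(z_\omega)\ge\Lambda^*-CW/\omega^2$, which proves the claim. The proposition follows from the claim, \eqref{eq:W} and Lemma \ref{lem:basic}(iv).
\end{proof}

\section{Lower bounds on the waiting time}\label{app:C}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:slow}}]
Constants may now depend on $\rho$, but not on $K$ or $\gamma_0$ unless indicated. By Lemma \ref{lem:conc}, it suffices to prove that along every $\eta$-path starting at the convention $s$,
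\begin{equation}\label{eq:bar}
\bar\nu_t[0,s-\sigma t)\le\eta\quad\text{and}\quad\bar\mu_t(s+\sigma t,1]\le\eta\qquad\text{for all }t\le T .
\end{equation}
We show that if \eqref{eq:bar} holds at all times before $t$, then it holds at time $t$ with $\eta/2$ in place of $\eta$. This is enough, because $\bar\mu$ and $\bar\nu$ are continuous and the two intervals shrink over time.

Fix $r<t$, and let $y$ be the smallest point of $X$ that is at least $s-\sigma r$. For every $r'\le r$ we have $\nu_{r'}[0,y)\le2\eta$, so $p_{r'}$ satisfies \eqref{eq:ratio} at $y$. So does $\mu_0$, which has no mass below $y$. By linearity, $\bar\mu_r$ satisfies \eqref{eq:ratio} as well.

Let $M:=\max\pi_\beta(\cdot,\mu_r)$. The second inequality in \eqref{eq:bar} and $s+\sigma r\le1-\rho/2$ give $M\ge c$. Hence, for $z<y$,
\[
\pi_\beta(z,\mu_r)\le\big(1-c\,d_y(z)\big)M+C\eta\le M-c\,d_y(z)+C\eta .
\]
Put $\gamma:=\delta/\eta^2$. By \eqref{eq:tail},
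\[
q_r(y-j\delta)\le C\eta\gamma\,\big(e^{-cj\gamma}+e^{-c/\eta}\big)\qquad(j\ge1).
\]
A grid point $y-j\delta$ below $s-\sigma t$ has $j\delta>\sigma(t-r)$. Summing over these points, of which there are at most $1/\delta$, gives for small $\eta$
\begin{equation}\label{eq:leak}
q_r[0,s-\sigma t)\le C\eta\gamma\sum_{j:\,j\delta>\sigma(t-r)}e^{-cj\gamma}+\frac\eta4 .
\end{equation}

Choose $\gamma_0$ so that $C\gamma/(e^{c\gamma}-1)\le1/4$ for all $\gamma\ge\gamma_0$. If $\gamma\ge\gamma_0$, then $\sigma=0$, and the right side of \eqref{eq:leak} is at most $\eta/2$. Since $\nu_0[0,s)=0$, it follows that $\bar\nu_t[0,s)\le\eta/2$.

If $\gamma<\gamma_0$, then $\sigma=K\eta^2$. The right side of \eqref{eq:leak} is at most $C'\eta e^{-cK(t-r)}+\eta/4$, where $C'$ depends on $\gamma_0$ but not on $K$. Therefore
\[
\bar\nu_t[0,s-\sigma t)=\int_0^te^{-(t-r)}q_r[0,s-\sigma t)\,dr\le\frac{C'\eta}{1+cK}+\frac\eta4\le\frac\eta2
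\]
when $K$ is large. The mirror image gives the bound for $\bar\mu_t$.
\end{proof}

\end{document}
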